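\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cLR}{\mathcal{LR}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\nZ}{\mathbb{Z}}
\newcommand{\nR}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}
\newcommand{\Sp}{(\spadesuit)_{\bc}}
\newcommand{\Pc}{(\mathbf{P15})_{\bc}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{conj}[Th]{Conjecture}
\theoremstyle{definition}
\newtheorem{Cl}[Th]{Claim}
\theoremstyle{remark}
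\newtheorem{Rem}[Th]{Remark}

\begin{document}

\title{Relative Kazhdan-Lusztig cells with unequal parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Geck's conjecture on relative Kazhdan-Lusztig cells for an arbitrary
weighted Coxeter group and any parabolic subgroup which satisfies Lusztig's
properties {\bf P4}, {\bf P9} and {\bf P15}. We also prove a converse, which
identifies exactly the parabolic subgroups for which the conjecture holds in
every ambient group.
\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system and let $L$ be a positive weight function on
$W$. The Kazhdan-Lusztig basis of the associated Hecke algebra \cite{KL,Lus}
determines a left pre-order $\leq_{\cL}$ on $W$ and partitions of $W$ into left,
right and two-sided cells. A basic expectation, usually denoted by
$(\spadesuit)$, is that distinct left cells in one two-sided cell are never
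comparable. In \cite[\S 4]{G06}, Geck introduced a finer pre-order
$\leq_{\cL,I}$, in which only the generators in a subset $I$ of $S$ are allowed
to act, and he conjectured a relative form of $(\spadesuit)$. It says that, as
long as one stays above a fixed two-sided cell of $W_{I}$, the left action of
the Hecke algebra of $W_{I}$ on the Kazhdan-Lusztig basis does not mix the
cosets of $W_{I}$.

Geck proved his conjecture for finite and affine Weyl groups with equal
parameters, by means of the $\ba$-function of the ambient group $W$, and he used
relative cells to establish $(\spadesuit)$ in the asymptotic case of type
$B_{n}$. Lusztig's conjectures {\bf P1}--{\bf P15} on the $\ba$-function are now
theorems for all Coxeter groups of finite rank with equal parameters, by
positivity \cite{EW} and boundedness \cite{CH,HX}. The interest of Geck's
conjecture therefore lies in the unequal parameter case. There,
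{\bf P1}--{\bf P15} have been established only for special families, such as
those of \cite[\S 16]{Lus} and \cite{G11,GP1,GP2,GX,Xie}, and for a general
group $W$ no argument based on them is available.

This paper has two purposes. We first show that no information on $W$ is needed:
Geck's conjecture holds as soon as the parabolic subgroup $W_{I}$ satisfies
$(\spadesuit)$ and a cell-by-cell form of {\bf P15}. This proves the conjecture,
for every Coxeter group $W$ and every positive weight function, when $|I|\leq 3$,
when $L$ is constant on $I$, and when $W_{I}$ is finite with no component of type
$B_{n}$ ($n\geq 4$) carrying unequal weights. We then show that these two
hypotheses are necessary. In a free product $W_{I}\ast\nZ/2\nZ$, the failure of
{\bf P15} is recorded by a single structure constant which Geck's conjecture
requires to vanish. We do not prove $(\spadesuit)$ or {\bf P15} for any new
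group, and so we do not obtain the conjecture for all $W_{I}$. What we obtain is
that its remaining cases are exactly the open cases of these two properties.

The first proof rests on the induction of cells \cite{G03,HY}, in the form used
for the generalized induction of \cite{Gui1,Gui2}. The idea that constant
operators on a cell module survive induction is due to Bonnaf\'e and Geck
\cite{BG} for signed permutations, and to Hahn \cite{Hahn} for morphisms of
$W$-graphs. We apply it to the separate coefficients of the left action.

\section{Generalities}

Throughout, $(W,S)$ is a Coxeter system with $S$ finite and length function
$\ell$, and $L:W\to\nZ$ is a weight function with $L(s)>0$ for all $s\in S$. We
call $(W,S,L)$ a weighted Coxeter group. Our reference for this section is
\cite{Lus}.

\subsection{The Kazhdan-Lusztig basis}
Put $\cA=\nZ[v,v^{-1}]$ and $\cA_{<0}=v^{-1}\nZ[v^{-1}]$. The Hecke algebra
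$\cH$ is the free $\cA$-module on $\{T_{w}\mid w\in W\}$, with $T_{x}T_{y}=T_{xy}$
whenever $\ell(xy)=\ell(x)+\ell(y)$ and
$(T_{s}-v^{L(s)})(T_{s}+v^{-L(s)})=0$ for $s\in S$. It carries a ring involution
given by $\bar v=v^{-1}$ and $\ov{T_{w}}=T_{w^{-1}}^{-1}$. The element
$\ov{T_{w}}-T_{w}$ is a combination of the $T_{y}$ with $\ell(y)<\ell(w)$.

Set $\cH_{<0}=\bigoplus_{w}\cA_{<0}T_{w}$. By \cite[Theorem 5.2]{Lus}, $C_{w}$
is the only element of $\cH$ such that
\begin{equation}\label{char}
\ov{C_{w}}=C_{w}\quad\text{and}\quad C_{w}\equiv T_{w}\mod\cH_{<0}.
\end{equation}
These elements form a basis of $\cH$. We have $C_{s}=T_{s}+v^{-L(s)}$ for
$s\in S$, and the $C_{s}$ generate the $\cA$-algebra $\cH$. Write
$$C_{x}C_{y}=\sum_{z\in W}h_{x,y,z}C_{z}.$$
The $h_{x,y,z}$ are bar-invariant, and by \cite[\S 6]{Lus} we have
\begin{equation}\label{degree}
\deg h_{w,t,z}\leq L(t)\quad\text{for all $w,z\in W$ and $t\in S$.}
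\end{equation}

\subsection{Cells and their bimodules}
The pre-order $\leq_{\cL}$ is generated by the relations $z\leq_{\cL}w$ for
$h_{s,w,z}\neq 0$, $s\in S$. Using right multiplication one gets $\leq_{\cR}$,
and the two together generate $\leq_{\cLR}$. The classes of the associated
equivalence relations $\sim_{\cL}$, $\sim_{\cR}$, $\sim_{\cLR}$ are the left,
right and two-sided cells.

Fix a two-sided cell $\bc$. Let $\cH^{\leq\bc}$ be the span of the $C_{z}$ with
$z\leq_{\cLR}\bc$, and let $\cH^{<\bc}$ be the span of those with moreover
$z\notin\bc$. Both are two-sided ideals, so
$$M_{\bc}=\cH^{\leq\bc}/\cH^{<\bc}$$
is an $\cH$-bimodule. For $w\in\bc$ we denote by $e_{w}$ the image of $C_{w}$ in
$M_{\bc}$. For $h\in\cH$ we denote by $\la(h)$ and $\rho(h)$ the operators of left
and right multiplication by $h$ on $M_{\bc}$.

An $\cA$-linear operator on $M_{\bc}$ is called \emph{constant} if it preserves
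$\bigoplus_{w\in\bc}\nZ e_{w}$. Every $\cA$-linear operator $X$ can be written
uniquely as $X=\sum_{j\in\nZ}v^{j}X_{j}$, where the $X_{j}$ are constant and only
finitely many of them are non-zero on any given vector. We call the $X_{j}$ the
\emph{coefficients} of $X$.

\subsection{Lusztig's conjectures}
Let $\ba(z)$ be the largest degree of the $h_{x,y,z}$ ($x,y\in W$); it is finite
by \cite{CH}. Let $v'$ be a second indeterminate and let $h'_{x,y,z}$ be the
result of substituting $v'$ for $v$ in $h_{x,y,z}$. For $x,x',w,z\in W$ consider
the identity
\begin{equation}\label{P15}
\sum_{y\in W}h_{x,w,y}\,h'_{y,x',z}=\sum_{y\in W}h'_{w,x',y}\,h_{x,y,z}.
\end{equation}
We need three of the conjectures in \cite[\S 14.2]{Lus}.
\begin{itemize}
\item[\bf P4.] $z\leq_{\cLR}w$ implies $\ba(z)\geq\ba(w)$.
\item[\bf P9.] $z\leq_{\cL}w$ and $\ba(z)=\ba(w)$ imply $z\sim_{\cL}w$.
\item[\bf P15.] Identity \eqref{P15} holds whenever $\ba(w)=\ba(z)$.
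\end{itemize}
For a two-sided cell $\bc$ we shall work with two consequences in which the
$\ba$-function does not appear.
\begin{itemize}
\item[$\Sp$] If $w,z\in\bc$ and $z\leq_{\cL}w$, then $z\sim_{\cL}w$.
\item[$\Pc$] Identity \eqref{P15} holds for all $x,x'\in W$ and all $w,z\in\bc$.
\end{itemize}
By {\bf P4} the function $\ba$ is constant on $\bc$. Thus {\bf P4} and {\bf P9}
give $\Sp$, while {\bf P4} and {\bf P15} give $\Pc$.

\begin{Lem}\label{coeff}
The following statements are equivalent.
\begin{enumerate}
\item $\Pc$ holds.
\item For all $x\in W$, the coefficients of $\la(C_{x})$ commute with
$\rho(\cH)$.
\item For all $s,t\in S$, the coefficients of $\rho(C_{t})$ commute with
$\la(C_{s})$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $w,z\in\bc$. A non-zero term of \eqref{P15} has
$z\leq_{\cLR}y\leq_{\cLR}w$, so $y\in\bc$. Let $\rho'(C_{x'})$ be the operator on
$M_{\bc}\otimes_{\nZ}\nZ[v',v'^{-1}]$ whose matrix is that of $\rho(C_{x'})$ with
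$v$ replaced by $v'$. Then (1) says that every $\la(C_{x})$ commutes with every
$\rho'(C_{x'})$. Comparing the coefficients of the powers of $v$, and then
renaming $v'$ as $v$, we see that this is (2). Since the $C_{s}$ generate $\cH$,
it is enough to require the commutation for $x,x'\in S$. Comparing the
coefficients of the powers of $v'$ now gives (3).
\end{proof}

\subsection{Parabolic subgroups}
For $I\subset S$ let $W_{I}$ be the subgroup generated by $I$, weighted by the
restriction of $L$, and let $\cH_{I}\subset\cH$ be its Hecke algebra. By
\eqref{char}, the Kazhdan-Lusztig basis of $\cH_{I}$ is $\{C_{u}\mid u\in W_{I}\}$.
Put
$$Y_{I}=\{x\in W\mid \ell(sx)>\ell(x)\text{ for all }s\in I\}.$$
Each element of $W$ is uniquely a product $ux$ with $u\in W_{I}$ and
$x\in Y_{I}$, and then $T_{ux}=T_{u}T_{x}$. Hence $\cH$ is a free left
$\cH_{I}$-module on $\{T_{x}\mid x\in Y_{I}\}$.

\section{Relative cells}

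\subsection{Geck's conjecture}
Following \cite{G06}, let $\leq_{\cL,I}$ be the pre-order on $W$ generated by the
relations $z\leq_{\cL,I}w$ for $h_{s,w,z}\neq 0$, $s\in I$. Its restriction to
$W_{I}$ is the left pre-order of $W_{I}$. We write $\leq_{\cLR,I}$ for the
two-sided pre-order of $W_{I}$, and $\sim_{\cL,I}$, $\sim_{\cLR,I}$ for the
associated equivalence relations.

\begin{conj}[Geck {\cite[\S 4]{G06}}]\label{conjG}
Let $u,u'\in W_{I}$ and $x,y\in Y_{I}$. If $ux\leq_{\cL,I}u'y$ and
$u\sim_{\cLR,I}u'$, then $x=y$ and $u\sim_{\cL,I}u'$.
\end{conj}

Taking $x=y=e$, we recover $\Sp$ for all the two-sided cells $\bc$ of $W_{I}$.

\subsection{From $W_{I}$ to $W$}
Our first result makes no assumption on the ambient group.

\begin{Th}\label{direct}
Let $(W,S,L)$ be any weighted Coxeter group and let $I\subset S$. Let $\bc$ be a
two-sided cell of $W_{I}$ such that $\Pc$ holds in $W_{I}$. Then we have the
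following.
\begin{enumerate}
\item For $g\in W_{I}$, $u\in\bc$ and $x\in Y_{I}$,
$$C_{g}C_{ux}\equiv\sum_{u'\in\bc}h_{g,u,u'}C_{u'x}$$
modulo the span of the $C_{u''y}$ with $y\in Y_{I}$, $u''\leq_{\cLR,I}\bc$ and
$u''\notin\bc$.
\item For $u,u'\in\bc$ and $x,y\in Y_{I}$,
$$ux\leq_{\cL,I}u'y\iff x=y\text{ and }u\leq_{\cL,I}u'.$$
\item Identity \eqref{P15} holds in $W$ for all $x\in W_{I}$, $x'\in W$ and
$w,z\in\bc\,Y_{I}$.
\end{enumerate}
\end{Th}

\subsection{The converse}
For $k\geq 1$ let $W^{(k)}=W\ast\langle r\rangle$ be the Coxeter group obtained by
adding to $S$ a generator $r$ such that $rs$ has infinite order for every
$s\in S$. We extend $L$ to $W^{(k)}$ by $L(r)=k$. Thus $W$ is a standard parabolic
subgroup of $W^{(k)}$, and $rw\in Y_{S}$ for all $w\in W$.

\begin{Th}\label{converse}
Let $\bc$ be a two-sided cell of $W$. Assume that for every $k$ with
$1\leq k\leq\max_{s\in S}L(s)$ we have
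$$h_{s,\,wrt,\,z}=0\quad\text{in $W^{(k)}$, for all $s,t\in S$ and $w,z\in\bc$.}$$
Then $\Pc$ holds in $W$.
\end{Th}

For finite groups one of our two properties implies the other.

\begin{Prop}\label{finite}
If $W$ is finite, then $\Pc$ implies $\Sp$.
\end{Prop}

These three statements are proved in Section \ref{proofs}. Together they give the
following criterion.

\begin{Cor}\label{equiv}
For a weighted Coxeter group $(W,S,L)$ the following are equivalent.
\begin{enumerate}
\item Conjecture \ref{conjG} holds for the subset $S$ in every weighted Coxeter
group having $(W,S,L)$ as a standard parabolic subgroup.
\item It holds for the subset $S$ in the groups $W^{(k)}$,
$1\leq k\leq\max_{s\in S}L(s)$.
\item Every two-sided cell $\bc$ of $W$ satisfies $\Sp$ and $\Pc$.
\end{enumerate}
If $W$ is finite, then $\Sp$ can be omitted from {\rm (3)}.
\end{Cor}

\begin{proof}
Clearly (1) implies (2). Assume (2). We get $\Sp$ from the case $x=y=e$ of the
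conjecture. If $h_{s,wrt,z}\neq 0$ with $w,z\in\bc$, then
$z\leq_{\cL,S}w\cdot rt$, and the conjecture would give $rt=e$. So Theorem
\ref{converse} applies and (3) holds. Finally (3) implies (1) by Theorem
\ref{direct}(2). The last assertion is Proposition \ref{finite}.
\end{proof}

\subsection{Unconditional cases}
Properties {\bf P1}--{\bf P15} are known for the following weighted Coxeter
groups:
\begin{enumerate}
\item[(a)] all groups with $L$ constant on $S$ (\cite[\S 15]{Lus}, with
\cite{EW,CH});
\item[(b)] the finite dihedral groups and type $F_{4}$, for all weights
\cite{G11};
\item[(c)] the groups of rank $3$, for all weights (the last case is in
\cite{GX}; for the affine ones see \cite{GP1,GP2});
\item[(d)] the groups with complete Coxeter graph and the right-angled groups,
for all weights \cite{Xie}.
\end{enumerate}

\begin{Cor}\label{cases}
Let $(W,S,L)$ be any weighted Coxeter group. Conjecture \ref{conjG} holds for
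every $I\subset S$ such that each irreducible component of $W_{I}$ is in one of
the families {\rm (a)--(d)}. In particular it holds
\begin{enumerate}
\item if $|I|\leq 3$, hence for every proper subset of $S$ when $|S|\leq 4$;
\item if $L$ is constant on each component of $I$;
\item if $W_{I}$ is finite and has no component of type $B_{n}$, $n\geq 4$, on
which $L$ is non-constant.
\end{enumerate}
\end{Cor}

\begin{proof}
In a direct product, the elements $C_{w}$ and their structure constants are
products of those of the factors, and so are the pre-orders and the cells. Hence
$\Sp$ and $\Pc$ pass from the components to $W_{I}$, and Corollary \ref{equiv}
applies. For (3), recall that an irreducible finite Coxeter group with a
non-constant weight function is dihedral or of type $B_{n}$ or $F_{4}$.
\end{proof}

\section{Proof of Theorem \ref{direct}, Theorem \ref{converse} and Proposition
\ref{finite}}\label{proofs}

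We begin with the induction of cells. We then treat the three statements in turn,
and we end with an example.

\subsection{Prerequisites}
The next lemma is due to Geck \cite{G03}; it is also a case of the generalized
induction of \cite{Gui1} and \cite[\S 6.1]{Gui2}. We include the short proof.

\begin{Lem}\label{induction}
Let $\fB\subset W_{I}$ be such that the span $\cN$ of $\{C_{u}\mid u\in\fB\}$ is a
right ideal of $\cH_{I}$. Then for $u\in\fB$ and $x\in Y_{I}$ we have
\begin{equation}\label{triangular}
C_{ux}\in C_{u}T_{x}+\sum_{\substack{u'\in\fB,\ y\in Y_{I}\\ \ell(y)<\ell(x)}}
\cA_{<0}\,C_{u'}T_{y}.
\end{equation}
Consequently $\{C_{ux}\mid u\in\fB,\,x\in Y_{I}\}$ is an $\cA$-basis of the right
ideal $\cN\cH=\bigoplus_{x\in Y_{I}}\cN T_{x}$.
\end{Lem}

\begin{proof}
We prove \eqref{triangular} by induction on $\ell(x)$. Let $\cN'$ be the sum of
the $\cN T_{y}$ with $y\in Y_{I}$ and $\ell(y)<\ell(x)$. By the induction
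hypothesis, the elements $C_{u'y}$ with $u'\in\fB$ and $\ell(y)<\ell(x)$ form a
basis of $\cN'$. Put $b=C_{u}T_{x}$. We have
$$\ov{T_{x}}-T_{x}\in\sum_{y\in Y_{I},\ \ell(y)<\ell(x)}\cH_{I}T_{y},$$
so $\bar b-b\in\cN'$. Write $\bar b-b=\sum f_{u',y}C_{u'y}$. Applying the
involution gives $\ov{f_{u',y}}=-f_{u',y}$, so that
$f_{u',y}=g_{u',y}-\ov{g_{u',y}}$ with $g_{u',y}\in\cA_{<0}$. The element
$b+\sum g_{u',y}C_{u'y}$ is then bar-invariant and congruent to $T_{ux}$ modulo
$\cH_{<0}$. By \eqref{char} it is $C_{ux}$. Expanding each $C_{u'y}$ by the
induction hypothesis yields \eqref{triangular}.
\end{proof}

\subsection{Induced bimodules}
Let $\bc$ be a two-sided cell of $W_{I}$. In this subsection $M_{\bc}$, $\la$ and
$\rho$ refer to $\cH_{I}$. Set
$$\cM=\cH_{I}^{\leq\bc}\cH\big/\cH_{I}^{<\bc}\cH=M_{\bc}\otimes_{\cH_{I}}\cH
=\bigoplus_{x\in Y_{I}}M_{\bc}\otimes T_{x}.$$
This is an $(\cH_{I},\cH)$-bimodule, on which $h\in\cH_{I}$ acts on the left by
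$\la(h)\otimes 1$. The involution of $\cH$ induces one on $\cM$, namely
$\ov{m\otimes h}=\bar m\otimes\bar h$, where $\ov{e_{u}}=e_{u}$.

For $u\in\bc$ and $x\in Y_{I}$ let $e_{ux}$ be the image of $C_{ux}$ in $\cM$. By
Lemma \ref{induction}, applied to $\cH_{I}^{\leq\bc}$ and $\cH_{I}^{<\bc}$, the
$e_{ux}$ form a basis of $\cM$ consisting of bar-invariant elements. Moreover
$$\cM_{<0}:=\bigoplus_{u,x}\cA_{<0}\,(e_{u}\otimes T_{x})
=\bigoplus_{u,x}\cA_{<0}\,e_{ux}
\quad\text{and}\quad e_{ux}\equiv e_{u}\otimes T_{x}\mod\cM_{<0}.$$
In particular $0$ is the only bar-invariant element of $\cM_{<0}$.

\begin{Cl}\label{functor}
Let $X$ be a constant operator on $M_{\bc}$ which commutes with $\rho(\cH_{I})$,
say $Xe_{u}=\sum_{u'\in\bc}n_{u',u}e_{u'}$ with $n_{u',u}\in\nZ$. Then for all
$u\in\bc$ and $x\in Y_{I}$,
$$(X\otimes 1)\,e_{ux}=\sum_{u'\in\bc}n_{u',u}\,e_{u'x}.$$
\end{Cl}

\begin{proof}
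Since $X$ commutes with $\rho(\cH_{I})$, the map $X\otimes 1$ is a well-defined
endomorphism of the right $\cH$-module $\cM$. Since $X$ is constant, $X\otimes 1$
commutes with the involution and preserves $\cM_{<0}$. Both sides of the formula
are therefore bar-invariant and congruent to $(Xe_{u})\otimes T_{x}$ modulo
$\cM_{<0}$. Hence they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{direct}]
Let $g\in W_{I}$ and write $\la(C_{g})=\sum_{j}v^{j}X_{j}$. By Lemma \ref{coeff},
each $X_{j}$ satisfies the hypothesis of Claim \ref{functor}. Multiplying the
conclusion of the claim by $v^{j}$ and summing over $j$, we get
\begin{equation}\label{action}
C_{g}\,e_{ux}=\sum_{u'\in\bc}h_{g,u,u'}\,e_{u'x}.
\end{equation}
By Lemma \ref{induction} this is statement (1).

We turn to (2). Let $s\in I$, and suppose that $C_{u_{1}x_{1}}$ occurs in
$C_{s}C_{u_{2}x_{2}}$, where $u_{i}\in W_{I}$ and $x_{i}\in Y_{I}$. If $\bc_{2}$ is
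the two-sided cell of $u_{2}$ in $W_{I}$, then $\cH_{I}^{\leq\bc_{2}}\cH$ is stable
under left multiplication by $C_{s}$. So Lemma \ref{induction} gives
$u_{1}\leq_{\cLR,I}u_{2}$. It follows that a chain of such relations joining $ux$
to $u'y$, with $u,u'\in\bc$, lies entirely in $\bc\,Y_{I}$. By \eqref{action},
for $u_{1},u_{2}\in\bc$ the coefficient of $C_{u_{1}x_{1}}$ in
$C_{s}C_{u_{2}x_{2}}$ is $h_{s,u_{2},u_{1}}$ if $x_{1}=x_{2}$, and $0$ otherwise.
Thus $x=y$ and $u\leq_{\cL,I}u'$. Conversely, a chain joining $u$ to $u'$ in
$W_{I}$ lies in $\bc$, and by the same formula it lifts to a chain joining $ux$
to $u'x$.

Finally we prove (3). As $\cH_{I}^{\leq\bc}\cH$ and $\cH_{I}^{<\bc}\cH$ are
$(\cH_{I},\cH)$-bimodules, only the elements $y\in\bc\,Y_{I}$ contribute to
\eqref{P15}. By Claim \ref{functor}, the matrix of $X_{j}\otimes 1$ in the basis
$(e_{ux})$ has integer entries. So it is the coefficient of $v^{j}$ in the matrix
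of the left action of $C_{g}$ on $\cM$. It commutes with the matrix of the right
action of $C_{x'}$ for every $x'\in W$, and it still does so after $v$ is renamed
$v'$ in the latter. Multiplying by $v^{j}$ and summing over $j$ gives
\eqref{P15} with $x=g$.
\end{proof}

\subsection{Free products}
Fix $k\geq 1$. For $f=\sum_{j}f_{j}v^{j}\in\cA$ put
$$q_{k}(f)=f_{k}+\sum_{j>0}f_{k+j}\,(v^{j}+v^{-j}).$$
This is the bar-invariant element of $\cA$ which is congruent to $v^{-k}f$ modulo
$\cA_{<0}$.

\begin{Cl}\label{free}
Let $w,w'\in W$. In the Hecke algebra of $W^{(k)}$ we have
$$C_{wrw'}=C_{w}C_{r}C_{w'}-\sum_{z\in W}q_{k}(h_{w,w',z})\,C_{z}.$$
\end{Cl}

\begin{proof}
The right-hand side is bar-invariant. Since $C_{r}=T_{r}+v^{-k}$, it equals
$$C_{w}T_{r}C_{w'}+\sum_{z\in W}\bigl(v^{-k}h_{w,w',z}-q_{k}(h_{w,w',z})\bigr)C_{z}.$$
All the coefficients in the sum lie in $\cA_{<0}$. For $y,y'\in W$ we have
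$\ell(yry')=\ell(y)+1+\ell(y')$, whence $T_{y}T_{r}T_{y'}=T_{yry'}$. So the whole
expression is $T_{wrw'}$ plus an $\cA_{<0}$-combination of standard basis
elements, and \eqref{char} applies.
\end{proof}

\begin{Cl}\label{edge}
Let $s\in S$ and $w,w',z\in W$. In $W^{(k)}$ we have
$$h_{s,\,wrw',\,z}=\sum_{y\in W}h_{s,w,y}\;q_{k}(h_{y,w',z})
-\sum_{y\in W}q_{k}(h_{w,w',y})\;h_{s,y,z}.$$
\end{Cl}

\begin{proof}
Multiplying the formula of Claim \ref{free} on the left by $C_{s}$ gives
$$C_{s}C_{wrw'}=\sum_{y\in W}h_{s,w,y}\,C_{y}C_{r}C_{w'}
-\sum_{y\in W}q_{k}(h_{w,w',y})\,C_{s}C_{y}.$$
Now expand each $C_{y}C_{r}C_{w'}$ by Claim \ref{free} and take the coefficient
of $C_{z}$. The terms $C_{yrw'}$ do not contribute, because $yrw'\notin W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Let $s,t\in S$ and write $\rho(C_{t})=\sum_{j}v^{j}R_{j}$ on $M_{\bc}$. The
structure constants are bar-invariant, so $R_{-j}=R_{j}$. By \eqref{degree},
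$R_{j}=0$ for $j>L(t)$. Applying $q_{k}$ to the entries of $\rho(C_{t})$, we
obtain the operator
$$Q_{k}=R_{k}+\sum_{j>0}(v^{j}+v^{-j})R_{k+j}.$$
Take $w'=t$ and $w,z\in\bc$ in Claim \ref{edge}. Every $y$ which gives a non-zero
term satisfies $z\leq_{\cLR}y\leq_{\cLR}w$, so it lies in $\bc$. Therefore
$h_{s,wrt,z}$ is the coefficient of $e_{z}$ in
$$\bigl(Q_{k}\,\la(C_{s})-\la(C_{s})\,Q_{k}\bigr)e_{w}.$$
By hypothesis, $Q_{k}$ thus commutes with $\la(C_{s})$ for $1\leq k\leq L(t)$.
Since $Q_{L(t)}=R_{L(t)}$, a downward induction on $k$ shows that $R_{k}$ commutes
with $\la(C_{s})$ for all $k\geq 1$. The operator $\rho(C_{t})$ commutes with
$\la(C_{s})$ by associativity, and hence so does
$$R_{0}=\rho(C_{t})-\sum_{j>0}(v^{j}+v^{-j})R_{j}.$$
This is statement (3) of Lemma \ref{coeff}.
\end{proof}

\subsection{Finite groups}

\begin{proof}[Proof of Proposition \ref{finite}]
Let $K=\nR(v)$ and let $\cO\subset K$ be the ring of rational functions without a
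pole at $v=\infty$. We extend scalars to $K$. Give $\cH_{K}$ the symmetric
bilinear form for which the $T_{w}$ are orthonormal. It is anisotropic, because
$K$ can be ordered, and $(C_{x},C_{y})\in\delta_{x,y}+v^{-1}\cO$. Left and right
multiplication by $T_{s}$ are self-adjoint. So the orthogonal complement of a
two-sided ideal is a complementary two-sided ideal.

Let $B$ be the orthogonal complement of $\cH_{K}^{<\bc}$ in $\cH_{K}^{\leq\bc}$.
Then $B$ is a direct factor of the algebra $\cH_{K}$, and we may identify it with
$K\otimes_{\cA}M_{\bc}$ as a bimodule. As $B$ is a unital algebra, the commutant
of $\rho(\cH_{K})$ in $\operatorname{End}_{K}(B)$ is
$$\cE:=\la(\cH_{K}).$$
We regard $\cE$ as an algebra of matrices in the basis $(e_{w})_{w\in\bc}$. The
Gram matrix $G$ of this basis of $B$ is a Schur complement of a matrix congruent
to $1$ modulo $v^{-1}\cO$. So $G$ has entries in $\cO$ and $G\equiv 1$ modulo
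$v^{-1}\cO$. The algebra $\cE$ is generated by self-adjoint operators, and hence
is stable under $X\mapsto G^{-1}\,{}^{t}\!X\,G$.

Let $\cE_{0}$ be the space of real matrices in $\cE$. By Lemma \ref{coeff}, the
coefficients of every $\la(C_{x})$ commute with $\rho(\cH_{K})$, so they lie in
$\cE_{0}$. Hence $\cE=K\otimes_{\nR}\cE_{0}$. For $X\in\cE_{0}$, the matrix
$G^{-1}\,{}^{t}\!X\,G$ lies in $\cE$ and has entries in $\cO$, so it lies in
$\cO\otimes_{\nR}\cE_{0}$. Evaluating at $v=\infty$ gives ${}^{t}\!X\in\cE_{0}$.
Thus $\cE$ is stable under transposition.

Now let $w,z\in\bc$ and $s\in S$ be such that $h_{s,w,z}\neq 0$. The transpose of
$\la(C_{s})$ is $\la(h)$ for some $h\in\cH_{K}$. Then $C_{w}$ occurs in $hC_{z}$,
so $w\leq_{\cL}z$. A chain of relations for $\leq_{\cL}$ between two elements of
$\bc$ stays in $\bc$, and we have shown that each of its steps can be reversed.
This is $\Sp$.
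\end{proof}

\subsection{Example}
Let $I=\{s,t\}$, where $st$ has order $4$ and $L(s)=a>b=L(t)$. Write
$[n]=v^{n}+v^{-n}$. The set $\bc=\{s,ts,st,tst\}$ is a two-sided cell of $W_{I}$,
and $\cH_{I}^{<\bc}$ is spanned by $C_{sts}$ and $C_{stst}$. Identify $M_{\bc}$
with $\cA^{2}\otimes\cA^{2}$ by sending $e_{t^{i}st^{j}}$ to $f_{i}\otimes f_{j}$
for $i,j\in\{0,1\}$. Then the left action is on the first factor and the right
action is on the second, and in both cases $C_{s}$ and $C_{t}$ act by
$$\begin{pmatrix}[a]&[a-b]\\0&0\end{pmatrix}\quad\text{and}\quad
\begin{pmatrix}0&0\\1&[b]\end{pmatrix}.$$
So $\Pc$ holds. Let $W$ be any weighted Coxeter group containing $W_{I}$ as a
standard parabolic subgroup, and let $x\in Y_{I}$. Theorem \ref{direct} gives, for
instance,
$$C_{t}C_{sx}\equiv C_{tsx}\quad\text{and}\quad C_{s}C_{tsx}\equiv[a-b]\,C_{sx}$$
modulo the span of the elements $C_{stsy}$ and $C_{ststy}$, $y\in Y_{I}$.

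The cosets do mix once one leaves the two-sided cell. In $W_{I}^{(b)}$, Claim
\ref{edge} gives $h_{t,rt,t}=q_{b}([b])=1$, so that $t\leq_{\cL,I}rt$. Here the
components in $W_{I}$ are $t$ and $e$, which lie in different two-sided cells.

\end{document}
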